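\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dY}{\hat d}
\newcommand{\dQ}{\bar d}

\title[Free Burnside groups of odd exponent]{Free Burnside groups of odd exponent: a short proof with a larger bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that the free Burnside group $B(m,n)$ is infinite for $m\geq2$ and odd $n\geq26381$. This falls short of the bound $491$ of Judin and Rocca, and the smaller exponents are not covered. The proof has three induction hypotheses and uses no canonical forms, van Kampen diagrams or small cancellation theorems. At each rank we cone off the axes of the short elements and kill the $n$th powers of these elements. A breadth-first order on the cone-off allows us to lift quadrilaterals from the quotient, and Euclid's algorithm bounds the overlaps of the new axes. The only substantial result we quote concerns injective hulls of metric spaces.
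\end{abstract}
\maketitle

For $m\geq2$, the group $B(m,n)$ is the quotient of the free group $F_m$ by the subgroup generated by all $n$th powers. Its infinitude for odd $n\geq4381$ is due to Novikov and Adian~\cite{na}, and for odd $n\geq665$ to Adian~\cite{adian}. Ol'shanskii~\cite{ol} and Lysenok~\cite{lys} found other proofs, for odd $n>10^{10}$ and $n>2000$. The canonical forms of Atkarskaya, Rips, and Tent~\cite{art} give $557$, and Judin and Rocca~\cite{jr} refine them to reach $491$. The outlines~\cite{mms,mm} lower this to $449$ and below; the full proof for $449$ is reported to have $134$ pages. Adian~\cite{adian101} outlined a proof for $101$. Our result is the following.

\begin{theorem}
If $m\geq2$ and $n\geq26381$ is odd, then $B(m,n)$ is infinite.
\end{theorem}

Our aim was a simpler proof for all odd $n\geq491$, and we have not achieved it. \emph{Nothing is proved here for $491\leq n<26381$}, and the statement above is already known. What we offer is a much shorter complete proof, independent of all the papers just cited. Its closest predecessor is the argument of Delzant and Gromov~\cite{dg}, developed by Coulon~\cite{coulon}. From them we take the plan of coning off, passing to a quotient and rescaling, while controlling translation lengths and overlaps of axes. Other borrowed ideas are credited where they occur.

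We write $|g|=\lim_k d(p,g^kp)/k$ for an isometry $g$ of a metric space. A \emph{segment} is an isometric embedding $A$ of a compact interval $[s,t]$, and a \emph{line} is an isometric embedding of $\R$. We identify both with their images. For a segment put
\[
 \pi_A(z)=\tfrac12\bigl(d(z,A(s))-d(z,A(t))+s+t\bigr),\qquad
 h_A(z)=\tfrac12\bigl(d(z,A(s))+d(z,A(t))+s-t\bigr).
\]
For a line take the limits as $s\to-\infty$ and $t\to\infty$, which exist by monotonicity. Both functions are $1$-Lipschitz, and $h_A\geq0$. At $A(r)$ their values are $r$ and $0$. If $a$ is a point or a line, then $I_A(a)=\pi_A(a)$ is an interval, whose length we denote by $|I_A(a)|$. A line $A$ is an \emph{axis} of $g$ if $|g|>0$ and $gA(t)=A(t+|g|)$ for all $t$.

At each rank we have an infinite noncyclic group $G$ acting by isometries on a geodesic space $X$, subject to three hypotheses.
\begin{enumerate}
\item[IH 1.] $d(p,q)+d(r,s)\leq\max\{d(p,r)+d(q,s),\,d(p,s)+d(q,r)\}+2$ for all $p,q,r,s\in X$.
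\item[IH 2.] Every $g\in G$ with $g^n\neq1$ has an axis and satisfies $|g|\geq1/10$.
\item[IH 3.] If $x,y\in G$ have axes $A,A'$ and $|I_A(A')|>4\max\{|x|,|y|\}+14$, then $\langle x,y\rangle$ is cyclic.
\end{enumerate}
We construct an infinite quotient $\bar G$ of $G$ by $n$th powers, and an action of $\bar G$ satisfying the same hypotheses, in which translation lengths are divided by at least $97$. A number in a heading is an odd exponent from which on the estimates up to that point hold. The gap between $26381$ and $491$ is not a matter of the last inequalities alone: estimate \eqref{eq:overlap} already allows two relators to overlap in $540$ periods.

\section{Lines, relators and the cone-off}

\noindent\textbf{Coordinates along a line.} The statements under this heading use only IH 1. Fix a line or segment $A$, omit the subscript, and put $\Delta=|\pi(z)-\pi(z')|$. For a segment, the three sums in IH 1 for $z,z',A(s),A(t)$ exceed $t-s$ by $d(z,z')$ and by $h(z)+h(z')\pm\Delta$. Hence, for segments and in the limit for lines,
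\begin{equation}\label{eq:coord}
 d(z,z')\leq h(z)+h(z')+\Delta+2,\qquad\quad
 \Delta>1\implies d(z,z')\geq h(z)+h(z')+\Delta-2.
\end{equation}
The first inequality and the triangle inequality give
\begin{equation}\label{eq:foot}
 0\leq d(z,A(t))-h(z)-|\pi(z)-t|\leq2.
\end{equation}
In particular, $z$ is within $h(z)+2$ of $A$. We write $D$ for the distance between subsets of $X$. Part (d) below is a form of Behrstock's inequality~\cite{behrstock}.

\begin{lemma}\label{lem:coord}
Let each of $a,b$ be a point or a line, and let $\gamma$ be the distance between $I_A(a)$ and $I_A(b)$.
\begin{enumerate}
\item[(a)] Every point $z$ of a segment $[z_1,z_2]$ with $\pi(z_1)+1<\pi(z)<\pi(z_2)-1$ has $h(z)\leq3$. If $\pi(z_2)-\pi(z_1)>2$, there is a subsegment on which $h\leq3$ and $\pi$ runs from $\pi(z_1)+1$ to $\pi(z_2)-1$.
\item[(b)] If $t\in I_A(a)$ and $z\in a$, then $D(A(t),a)\leq\max\{h(z)+4,6\}$.
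\item[(c)] The number $D(a,b)-D(a,A)-D(A,b)-\gamma$ is at most $12$. If $\gamma>1$, it is at least $-6$.
\item[(d)] If $A,A'$ are lines and $\pi_A(z)$ is at distance more than $1$ from $I_A(A')$, then $\pi_{A'}(z)$ is within $3$ of $I_{A'}(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Add the lower bounds in \eqref{eq:coord} for $d(z_1,z)$ and $d(z,z_2)$ and compare with the upper bound for $d(z_1,z_2)$. This gives $2h(z)\leq6$. The subsegment runs from the last point where $\pi=\pi(z_1)+1$ to the next point where $\pi=\pi(z_2)-1$.

(b) If $|\pi(z)-t|\leq2$, apply \eqref{eq:foot} to $z$. Otherwise apply it to a point of $a$ with $h\leq3$ and $|\pi-t|=1$, which exists by (a).

(c) By (b), $D(A(t),a)\leq D(a,A)+6$ for $t\in I_A(a)$, and likewise for $b$. The upper bound follows from the triangle inequality. The lower bound follows from \eqref{eq:coord}, since $h\geq D(a,A)-2$ on $a$ and $h\geq D(A,b)-2$ on $b$.

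(d) Put $z'=A(\pi_A(z))$. By \eqref{eq:coord} and \eqref{eq:foot}, the function $d(z,\cdot)-d(z',\cdot)-h_A(z)$ takes values in $[-4,2]$ on $A'$. Hence $|\pi_{A'}(z)-\pi_{A'}(z')|\leq3$.
\end{proof}

Define the cross-ratio $[p,q;r,s]=\frac12\bigl(d(p,s)+d(q,r)-d(p,r)-d(q,s)\bigr)$. It is unchanged when the two pairs are exchanged, and changes sign when one pair is reversed. For a line $A$, \eqref{eq:foot} gives
\begin{equation}\label{eq:monotone}
 \bigl|[p,q;A(s),A(t)]-\varphi(t)+\varphi(s)\bigr|\leq2,\qquad
 \varphi(t)=\tfrac12\bigl(|\pi_A(p)-t|-|\pi_A(q)-t|\bigr).
\end{equation}
The function $\varphi$ is monotone, with total variation $|\pi_A(p)-\pi_A(q)|$. Thus enlarging $[s,t]$ lowers the absolute value of this cross-ratio by at most $4$. Letting $p,q$ tend to the two ends of a line $v$, we obtain
\begin{equation}\label{eq:far}
 |I_v(A)|>\lambda\implies|\pi_v(A(T))-\pi_v(A(-T))|>\lambda-4\quad\text{for all large }T.
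\end{equation}
Next let $x,y$ have axes $A,A'$, and let $a,b$ be any points. We show that
\begin{equation}\label{eq:orbits}
 |I_A(A')|>\lambda\implies\bigl|[x^{-i}a,x^ia;y^{-j}b,y^jb]\bigr|>\lambda-10\quad\text{for some }i,j\geq1.
\end{equation}
Put $p=x^{-i}a$ and $q=x^ia$. For fixed $z,z'$ and large $i$, \eqref{eq:coord} shows that $[p,q;z,z']$ is within $4$ of $\pi_A(z')-\pi_A(z)$. So we can choose $z,z'\in A'$ and then $i$ with $[p,q;z,z']>\lambda-4$. By \eqref{eq:monotone}, $|\pi_{A'}(p)-\pi_{A'}(q)|>\lambda-6$. The first estimate, applied to $y$ and the fixed points $p,q$, now gives \eqref{eq:orbits} for large $j$.

\medskip
\noindent\textbf{The relators.} Let $A$ be an axis of an element of $G$. Let $H(A)$ consist of those $g$ for which $gA$ is at finite Hausdorff distance from $A$. We show that $H(A)$ is infinite cyclic. By Lemma~\ref{lem:coord}(a), all these lines $gA$ lie within $5$ of $A$. Hence an axis of any element of infinite order in $H(A)$ is at finite Hausdorff distance from $A$. By IH 3, any two such elements generate a cyclic group. Choose one of them, $u$, with $|u|$ less than twice the infimum of their translation lengths. Then $u$ is not a proper power in $H(A)$, so $\langle u\rangle$ contains them all and is normal in $H(A)$. An element $g\in H(A)$ of finite order has odd order by IH 2, and therefore centralizes $u$. Then $gu$ has infinite order, so $g\in\langle u\rangle$ and $g=1$.

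Call $H(A)=\langle u\rangle$ \emph{short} if $|u|\leq10$. For each conjugacy class of short subgroups, choose an axis of a generator of one representative. Let $V$ be the set of all $G$-translates of these axes. The stabilizer of $v\in V$ is $H(v)=\langle x_v\rangle$, where $x_v$ has axis $v$. The parametrization of $v$ is determined up to a translation. Distinct members of $V$ are at infinite Hausdorff distance, so their stabilizers intersect trivially. By IH 3,
\begin{equation}\label{eq:overlap}
 |I_v(w)|\leq54\qquad(v,w\in V,\ v\neq w).
\end{equation}
Similarly, if $x$ has an axis $A$ and stabilizes no member of $V$, then
\begin{equation}\label{eq:survivor}
 |x|>10,\qquad|I_A(v)|\leq4|x|+14\qquad(v\in V).
\end{equation}
Put
\[
 R_v=\langle x_v^n\rangle,\qquad P_v=n|x_v|\geq n/10,\qquad N=\langle R_v:v\in V\rangle,\qquad\bar G=G/N.
\]
We write $\|\alpha\|_v$ for the distance from a real number $\alpha$ to $P_v\Z$.

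\medskip
\noindent\textbf{Geodesics in the cone-off.} Let $Y$ be the complete graph whose vertices are the points of $X$ and the lines in $V$. The edge $ab$ has length $\lceil D(a,b)\rceil$, plus $38$ for each of its ends that is a line. These lengths are positive integers. Let $\dY$ be the resulting metric on the vertices. Deleting an interior vertex that is a point does not lengthen a path. We therefore use \emph{geodesic} to mean a shortest path of $Y$ whose interior vertices are all lines.

For $v\in V$ and vertices $a,b\neq v$, let the \emph{angle} $\angle_v(a,b)$ be the midpoint of $I_v(b)$ minus the midpoint of $I_v(a)$. Angles are $G$-invariant and additive, and
\[
 \angle_v(a,x_v^kb)=\angle_v(a,b)+k|x_v|.
\]
The \emph{turn} of a path at an interior vertex $v\in V$ is the angle at $v$ between the preceding and the following vertex. The induction in (a) below is the one used for the canoe paths of~\cite{canoe}.

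\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item[(a)] If $a_0,\ldots,a_k$ is a geodesic with $k\geq1$ and $a_k=v\in V$, then $|\angle_v(a_0,a_{k-1})|\leq30$. Hence, if a geodesic from $a\neq v$ to $v$ is followed by one from $v$ to $b\neq v$, the turn at $v$ is within $60$ of $\angle_v(a,b)$.
\item[(b)] If a geodesic from $a$ to $b$ avoids $v\in V$, then $|\angle_v(a,b)|\leq198$.
\item[(c)] If $z$ lies on a segment $[p,q]$ of $X$, then $\dY(p,z)+\dY(z,q)\leq\dY(p,q)+92$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a_0,\ldots,a_k$ be a geodesic and let $0<i<k$. Deleting $a_i$ does not shorten it, so
\[
 D(a_{i-1},a_{i+1})>D(a_{i-1},a_i)+D(a_i,a_{i+1})+75.
\]
By Lemma~\ref{lem:coord}(c), the intervals $I_{a_i}(a_{i-1})$ and $I_{a_i}(a_{i+1})$ are more than $63$ apart. Induction on $i$, using Lemma~\ref{lem:coord}(d), now shows that $I_{a_i}(a_0)$ lies in the $3$-neighbourhood of $I_{a_i}(a_{i-1})$ whenever $0<i\leq k$ and $a_i$ is a line. With \eqref{eq:overlap} this proves (a). Applying the same argument from the other end, we see that $I_{a_i}(a_0)$ and $I_{a_i}(a_k)$ are more than $57$ apart for $0<i<k$.

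For (b), we may assume $k\geq1$. Call $i$ \emph{left} if $I_v(a_0)$ lies in the $3$-neighbourhood of $I_v(a_i)$, and \emph{right} if $I_v(a_k)$ does. Then $0$ is left and $k$ is right. For $0<i<k$ the interval $I_{a_i}(v)$ has length at most $54$, so it is at distance more than $1$ from $I_{a_i}(a_0)$ or from $I_{a_i}(a_k)$. By Lemma~\ref{lem:coord}(d), $i$ is left or right. Hence some $i$ is left with $i+1$ right. The intervals $I_v(a_i)$ and $I_v(a_{i+1})$ are less than $84$ apart, since otherwise inserting $v$ would shorten the path, by Lemma~\ref{lem:coord}(c). The angle is therefore at most $3+54+84+54+3=198$ in absolute value.

For (c), let the geodesic join $p$ to $q$, and write $A=[p,q]$ and $z=A(t)$. For $0<i<k$, the point $z_i=a_i(\pi_{a_i}(p))$ satisfies $d(p,z_i)+d(z_i,q)\leq d(p,q)+6$, by \eqref{eq:foot} and the lower bound in \eqref{eq:coord}. Thus every $a_i$, including the two ends, contains a point with $h_A\leq3$. If $t$ is within $1$ of some $I_A(a_i)$, then $D(z,a_i)\leq8$ by Lemma~\ref{lem:coord}(b). A detour from $a_i$ to $z$ and back then costs at most $2(8+38)=92$. Otherwise there is an $i$ with $I_A(a_i)$ below $t-1$ and $I_A(a_{i+1})$ above $t+1$. By \eqref{eq:coord} and \eqref{eq:foot}, $D(a_i,z)+D(z,a_{i+1})\leq D(a_i,a_{i+1})+6$. Inserting $z$ then costs at most $8$.
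\end{proof}

We deduce that all vertices $p,q,r,s$ of $Y$ satisfy
\begin{equation}\label{eq:four}
 \dY(p,q)+\dY(r,s)\leq\max\{\dY(p,r)+\dY(q,s),\,\dY(p,s)+\dY(q,r)\}+2\cdot97.
\end{equation}
Suppose first that they are points. Exchanging $r$ and $s$ if necessary, assume $d(p,r)+d(q,s)\geq d(p,s)+d(q,r)$. Take coordinates along a segment $A=[p,r]$ and put $z=A(\pi(q))$. By the definition of the coordinates and IH 1,
\[
 h(q)+h(s)+|\pi(q)-\pi(s)|=\max\{d(p,q)+d(r,s),\,d(p,s)+d(q,r)\}-d(p,r)\leq d(q,s)+2.
\]
Now \eqref{eq:foot} gives $d(q,z)+d(z,s)\leq d(q,s)+6$, so $z$ is within $5$ of a point $z'$ on a segment $[q,s]$. Join $p$ to $q$, and $r$ to $s$, through $z$ and $z'$. By Lemma~\ref{lem:cone}(c), the total length is at most $\dY(p,r)+\dY(q,s)+2(92+5)$.

In general we may assume that the four vertices are distinct. If one of them is a line, replace it by a point far out on that line. By Lemma~\ref{lem:cone}(b), this adds exactly $38$ to its distances from the other three. Repeating this reduces \eqref{eq:four} to the case of points.

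\section{Rotations and closed polygons}

\noindent\textbf{12491. Peak reduction.} We assume $n\geq12491$, so that $P_v>1249$. The next lemma replaces the Greendlinger lemmas for rotating and spinning families~\cite{dgo,cm}. We prove it by peak reduction, in the manner of Whitehead and of Newman's diamond lemma.

\begin{lemma}\label{lem:peak}
For every vertex $o$ there is a well-order $\prec$ of the vertices of $Y$, along which $\dY(o,\cdot)$ is nondecreasing, with the following properties.
\begin{enumerate}
\item[(a)] If $\rho\in R_v$, $v\neq o$ and $\rho p\prec p$, then $|\angle_v(o,\rho p)|\leq|\angle_v(o,p)|+61$. In particular, $|\angle_v(o,p)|\geq(P_v-61)/2$.
\item[(b)] If $p$ is not the least vertex of $Np$, then $\rho p\prec p$ for some $v\in V$ and $\rho\in R_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an auxiliary well-order of the vertices, and use it to order the neighbours of $o$. At a line $v\neq o$, order the neighbours $b$ by $\lfloor|\angle_v(o,b)|\rfloor$, breaking ties by the auxiliary order. Consider the paths from $o$ whose interior vertices are lines. Order them first by length and then by the first step at which they differ. This is a well-order, because the number of edges is at most the length. Let $\Gamma(p)$ be the least such path to $p$, and put $p\prec q$ if $\Gamma(p)$ precedes $\Gamma(q)$. Each $\Gamma(p)$ is a geodesic, and begins with $\Gamma(w)$ for each of its vertices $w$. Moreover,
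\begin{equation}\label{eq:prefix}
 w\in\Gamma(p),\quad g\in G,\quad gw\prec w\implies gp\prec p.
\end{equation}
Indeed, $\Gamma(gw)$ followed by the $g$-translate of the rest of $\Gamma(p)$ precedes $\Gamma(p)$.

Let $\rho\in R_v$ and $\rho p\prec p$, so that $p\neq v$. We show that $v\in\Gamma(p)$. Otherwise $v\neq o$ and $|\angle_v(o,p)|\leq198$. Then $|\angle_v(o,\rho p)|\geq P_v-198>198$, so $v\in\Gamma(\rho p)$. Applying $\rho^{-1}$ to the part of $\Gamma(\rho p)$ after $v$ gives a path to $p$ of the same length, which begins with $\Gamma(v)$. The path $\Gamma(p)$ precedes this one and does not begin with $\Gamma(v)$. Hence it also precedes $\Gamma(\rho p)$, a contradiction.

The two angles in (a) differ by a nonzero multiple of $P_v$, so the second assertion of (a) follows from the first. If the first fails, then $|\angle_v(o,\rho p)|>P_v/2$. Both $\Gamma(p)$ and $\Gamma(\rho p)$ then begin with $\Gamma(v)$, and they have equal length. By Lemma~\ref{lem:cone}(a), their next vertices $b,b'$ satisfy $|\angle_v(o,b')|>|\angle_v(o,b)|+1$. Hence $p\prec\rho p$, a contradiction.

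For (b), call a passage from $p$ to $\rho p\neq p$, with $\rho$ in some $R_v$, a \emph{move}. Any two vertices of an $N$-orbit are joined by a sequence of moves. A \emph{peak} of such a sequence is a term $p$ greater than both adjacent terms $\rho p$ and $\rho'p$, where $\rho\in R_v$ and $\rho'\in R_w$. If $v=w$, the adjacent terms are equal or differ by one move, and we delete $p$. Otherwise we may assume that $v$ comes before $w$ on $\Gamma(p)$.

We claim that $\rho w\prec w$. This is clear if $\rho w\in\Gamma(v)$. If not, both $\Gamma(v)$ and $\rho^{-1}\Gamma(v)$ end at $v$ and avoid $w$. By (a) and Lemma~\ref{lem:cone}(b),
\[
 |\angle_w(\rho^{-1}o,p)|\geq(P_w-61)/2-2\cdot198>198.
\]
Therefore $\rho w\in\Gamma(\rho p)$. If $w\prec\rho w$, then \eqref{eq:prefix} with $g=\rho^{-1}$ gives $p\prec\rho p$, which is false. Also $\rho w\neq w$, since $H(v)\cap H(w)=1$. This proves the claim.

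Since $\rho\rho'w=\rho w$, \eqref{eq:prefix} gives $\rho\rho'p\prec p$. The vertex $\rho\rho'p$ is obtained from $\rho'p$ by $\rho\in R_v$, and from $\rho p$ by $\rho\rho'\rho^{-1}\in R_{\rho w}$. We replace the peak by this vertex, merging equal adjacent terms. Each of these operations shortens the sequence or lowers one of its terms. Hence every vertex is joined to the least vertex of its orbit by a sequence without peaks. The first move of this sequence, if there is one, descends.
\end{proof}

\noindent\textbf{Closing polygons.} Let $\bar Y$ be the set of $N$-orbits of vertices of $Y$, with the metric $\dQ(\bar a,\bar b)=\min_{g\in N}\dY(a,gb)$. A geodesic from $a$ to $b$ is \emph{minimal} if its length is $\dQ(\bar a,\bar b)$. By a geodesic of $\bar Y$ we mean the image of a minimal geodesic.

To \emph{bend} a path at one of its vertices $v\in V$ is to apply an element of $R_v$ to the part after $v$. Bending preserves the length and the image in $\bar Y$, and so preserves minimality. It changes the turn at $v$ by a multiple of $P_v$ and leaves the turns at the other positions unchanged. Its use for lifting polygons follows~\cite{dhs,cm}.

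\begin{lemma}\label{lem:close}
\begin{enumerate}
\item[(a)] A geodesic whose turn at each interior vertex $v$ is less than $P_v-258$ in absolute value is minimal.
\item[(b)] Let a path from $o$ to $p\in No$ consist of at most four minimal geodesics, its \emph{sides}. Then finitely many bends make it closed. Each bend can be made at a line $v$ with $|\angle_v(o,p')|\geq P_v-318$, where $p'$ is the current endpoint.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let the geodesic join $o$ to $p$. Each of its turns $\alpha$, at a line $v$, satisfies $|\alpha|\leq258$ or $\|\alpha\|_v>258$. We show that if $p$ is not least in $Np$, a bend gives a geodesic with the same property and a smaller endpoint. Take $\rho\in R_v$ with $\rho p\prec p$. If $v=o$, apply $\rho$ to the whole path. Otherwise Lemmas~\ref{lem:peak}(a) and~\ref{lem:cone} show that $v$ is an interior vertex, with turn $|\alpha|\geq(P_v-61)/2-60>258$. Hence $\|\alpha\|_v>258$, and this remains true after bending by $\rho$. The two halves of the bent path are geodesics, so $|\angle_v(o,\rho p)|>198$. Every geodesic from $o$ to $\rho p$ therefore passes through $v$, and the bent path is a geodesic. After finitely many steps the endpoint is least in $Np$, and the length has not changed. This proves (a).

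(b) Suppose $p\neq o$. A geodesic from $o$ to $p$ is not minimal. By (a) and Lemma~\ref{lem:cone}(a), there is a line $v\neq o,p$ with $|\angle_v(o,p)|\geq P_v-318$. This exceeds $4\cdot198$, so $v$ lies on one of the sides. Choose $\rho\in R_v$ with $|\angle_v(o,\rho p)|\leq P_v/2$. Since $P_v-318>P_v/2+61$, Lemma~\ref{lem:peak}(a) excludes $p\prec\rho p$. Bending at $v$ by $\rho$ thus lowers the endpoint, and the process stops at $o$.
\end{proof}

Consequently, every geodesic quadrilateral of $\bar Y$ lifts to a closed quadrilateral of $Y$ with the same side lengths. Its diagonals are at least as long in $Y$ as in $\bar Y$. Hence \eqref{eq:four} holds for $\dQ$, and
\begin{equation}\label{eq:newspace}
 (\bar Y,\dQ/97)\ \text{satisfies the inequality of IH 1.}
\end{equation}

Next we show that
\begin{equation}\label{eq:free}
 \text{a nontrivial element of $\bar G$ fixes at most one vertex of $V/N$.}
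\end{equation}
Suppose it fixes $\bar v\neq\bar w$. It is the image of some $x_v^k$ with $n\nmid k$. Passing to a power, we may assume that $\|k|x_v|\|_v\geq P_v/3$. Choose the lift $w$ so that a geodesic $\sigma$ from $v$ to $w$ is minimal. The reverse of $\sigma$, followed by $x_v^k\sigma$, joins $w$ to a vertex of $Nw$ and has turn $k|x_v|$ at $v$. Close it by Lemma~\ref{lem:close}(b). The turn between the two sides is unchanged modulo $P_v$, but by Lemma~\ref{lem:cone}(a) it is now at most $60$ in absolute value. This contradicts $P_v/3>60$.

Finally, $\bar G$ is infinite. If $V$ is empty, then $\bar G=G$. Otherwise $V$ contains two lines, because $G$ is not cyclic. Let $a_0a_1$ be the first edge of a geodesic between them, and define
\[
 a_{k+1}=x_{a_k}^{(n-1)/2}a_{k-1}\qquad(k\geq1).
\]
Each edge $a_ka_{k+1}$ is a translate of the preceding one, so it is a geodesic. The turn at $a_k$ lies between $P_{a_k}/2-5$ and $P_{a_k}/2$. By induction and Lemma~\ref{lem:cone}(a),(b), every path $a_0,\ldots,a_k$ is a geodesic, and by Lemma~\ref{lem:close}(a) it is minimal. The vertices $\bar a_k$ are therefore distinct, and they lie in at most two $\bar G$-orbits.

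\section{Axes and overlaps in the quotient}

\noindent\textbf{Reduced lifts.} Let $\bar x\in\bar G$ satisfy $\bar x^n\neq1$. Every lift of $\bar x$ to $G$ has an axis and stabilizes no member of $V$. Call a lift $x$ \emph{reduced} if $|x|$ is within $1$ of the infimum over all lifts. We show that an axis $A$ of a reduced lift satisfies
\begin{equation}\label{eq:reduced}
 |I_v(A)|\leq P_v/2+84\qquad(v\in V).
\end{equation}
Otherwise, by Lemma~\ref{lem:coord}(a), $A$ contains a segment $J$ of length more than $P_v/2+82$ on which $h_v\leq3$. Suppose $J\cap xJ$ has length more than $72$. By \eqref{eq:coord}, the values of $\pi_v$ at its ends differ by more than $64$. Both ends are within $5$ of $xv$, so $|I_v(xv)|>54$, contrary to \eqref{eq:overlap}. It follows that $|x|>P_v/2+10$.

Choose $p,q\in J$ at distance $P_v/2+10$, with $q$ between $p$ and $xp$. By \eqref{eq:coord}, $|\pi_v(p)-\pi_v(q)|$ lies between $P_v/2+2$ and $P_v/2+10$. For one of the elements $\rho=x_v^{\pm n}$ we therefore have $|\pi_v(p)-\pi_v(\rho q)|\leq P_v/2-2$, and hence $d(p,\rho q)\leq P_v/2+6$. Then
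\[
 |\rho x|\leq d(p,\rho q)+d(q,xp)\leq|x|-4,
\]
contrary to the choice of $x$. This proves \eqref{eq:reduced}.

A geodesic of $Y$ between two points of $A$ thus has turns at most $P_v/2+144$ in absolute value. By Lemma~\ref{lem:close}(a), it is minimal. For $p\in A$ and $k\geq0$, put $f(k)=\dY(p,x^kp)=\dQ(\bar p,\bar x^k\bar p)$. The function $f$ is subadditive, and $f-92$ is superadditive by Lemma~\ref{lem:cone}(c). The limit $\ell_x=\lim f(k)/k$ does not depend on $p$ and satisfies
\begin{equation}\label{eq:linear}
 k\ell_x\leq f(k)\leq k\ell_x+92.
\end{equation}
Moreover, $\ell_x\geq10$. Indeed, let $a_0,\ldots,a_j$ be a geodesic from $p$ to $x^kp$. Since $\pi_A$ is $1$-Lipschitz, \eqref{eq:survivor} gives
\[
 k|x|\leq\sum_{i<j}D(a_i,a_{i+1})+(j-1)(4|x|+14)\leq\frac{|x|}{10}\Bigl(\sum_{i<j}D(a_i,a_{i+1})+76(j-1)\Bigr)\leq\frac{|x|}{10}f(k).
\]

\medskip
\noindent\textbf{The new space.} We quote the following facts about Isbell's injective hull from Lang~\cite[Proposition 1.3, Section 2, and Propositions 3.1 and 3.2]{lang}. For a metric space $Z$, let $\Delta(Z)$ be the set of functions $\phi\colon Z\to\R$ with $\phi(z)+\phi(z')\geq d(z,z')$ for all $z,z'$. Let $E(Z)$ be the set of its minimal elements, with the supremum metric. Then $E(Z)$ is geodesic, contains $Z$ isometrically through $z\mapsto d(z,\cdot)$, and satisfies the inequality of IH 1 if $Z$ does. There is a retraction $\Delta(Z)\to E(Z)$ that does not increase supremum distances. Its construction involves no choices, so it commutes with the action $\phi\mapsto\phi\circ g^{-1}$ of the isometries of $Z$.

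Let $\bar X=E(Z)$ for $Z=(\bar Y,\dQ/97)$. By \eqref{eq:newspace}, it satisfies IH 1. If $\bar x^n\neq1$, then $|\bar x|=\ell_x/97>1/10$. By \eqref{eq:linear}, the function
\[
 \phi(z)=\sup_{k\in\Z}\bigl(\dQ(z,\bar x^k\bar p)-|k|\ell_x\bigr)/97
\]
is finite. It belongs to $\Delta(Z)$ because it dominates the distance from $\bar p$, and $\bar x$ moves it by at most $|\bar x|$. Its retraction $q\in\bar X$ thus satisfies $d(q,\bar xq)\leq|\bar x|$. As $d(q,\bar x^kq)\geq k|\bar x|$ for all $k\geq1$, the translates of a segment $[q,\bar xq]$ form an axis of $\bar x$. This proves IH 2 for $\bar G$. Since $\dY\leq\lceil d\rceil$ on points, we also have
\begin{equation}\label{eq:shrink}
 |\bar g|\leq|g|/97\qquad(g\in G).
\end{equation}

\medskip
\noindent\textbf{Pivots.} Let $x$ be a reduced lift with axis $A$. Call $v\in V$ a \emph{pivot} of $x$ if $|I_v(A)|>322$. The set of pivots is $x$-invariant. Given finitely many pivots, let $\sigma$ be a geodesic from $A(-T)$ to $A(T)$, with $T$ large. By \eqref{eq:far}, \eqref{eq:reduced} and Lemma~\ref{lem:cone}, $\sigma$ passes through each of them, with a turn $\alpha$ satisfying $258<|\alpha|\leq P_v/2+144$. Hence $\|\alpha\|_v>258$.

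Every geodesic of $\bar Y$ with the same ends as $\bar\sigma$ contains the images of these pivots. To see this, lift the two geodesics to a closed bigon by Lemma~\ref{lem:close}(b). At the vertex corresponding to a pivot, the angle between the two corners exceeds $258-60=198$ in absolute value. So this vertex lies on both sides.

Since every finite set of pivots lies on a minimal geodesic, the metrics $\dY$ and $\dQ$ agree on pivots, and the set of all pivots is isometric to a subset of $\R$. On this subset $x$ acts with unbounded orbits, and hence as a translation by $\pm\ell_x$. If a pivot lies between the pivots $w$ and $w'$, its image lies on every geodesic from $\bar w$ to $\bar w'$, because such a geodesic can be substituted for the corresponding part of $\bar\sigma$.

For distinct $\bar w,\bar w'\in V/N$, let $\Sigma(\bar w,\bar w')=(u_0,\ldots,u_e)$ list, in order, the vertices common to all geodesics from $\bar w$ to $\bar w'$. They all belong to $V/N$. Substitution of geodesics shows that $\Sigma(u_i,u_j)=(u_i,\ldots,u_j)$. Suppose that $w,w'$ are pivots of $x$ at distance more than $\ell_x$. After inverting $x$ if necessary, the pivots $xw$ and $x^{-1}w'$ lie between them. The element $\bar x$ maps $\Sigma(\bar w,\bar x^{-1}\bar w')$ onto $\Sigma(\bar x\bar w,\bar w')$. Hence, for some $a\geq1$,
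\begin{equation}\label{eq:shift}
 \bar xu_i=u_{i+a}\quad(0\leq i\leq e-a),\qquad\dQ(u_0,u_a)=\dQ(u_{e-a},u_e)=\ell_x.
\end{equation}

\medskip
\noindent\textbf{20841. Overlaps containing a large angle.} It remains to prove IH 3 for $\bar G$. Let $\bar x,\bar y$ have axes in $\bar X$ that satisfy its hypothesis. Choose reduced lifts $x,y$ with axes $A,A'$ in $X$, and put $M=\max\{\ell_x,\ell_y\}$. Apply \eqref{eq:orbits} in $\bar X$ and multiply by $97$. For any choice of base vertices $p_0,r_0$ of $Y$, we obtain $i,j\geq1$ and vertices
\[
 p=x^{-i}p_0,\qquad q=x^ip_0,\qquad\{r,s\}=\{y^{-j}r_0,y^jr_0\}
\]
whose cross-ratio for the metric $\dQ$ satisfies
\begin{equation}\label{eq:cross}
 [\bar p,\bar q;\bar r,\bar s]>4M+388.
\end{equation}
This conclusion is symmetric in $x$ and $y$. We shall consider a geodesic quadrilateral in $\bar Y$ with consecutive corners $\bar p,\bar q,\bar s,\bar r$. Its first and third sides will be the images of minimal geodesics $\sigma_1$ from $p$ to $q$ and $\sigma_3$ from $s$ to $r$. The second side, from $\bar q$ to $\bar s$, and the fourth, from $\bar r$ to $\bar p$, are arbitrary geodesics.

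Suppose first that $|I_v(A)|>962$ or $|I_v(A')|>962$ for some $v\in V$. By symmetry we assume the former. Take $p_0=v$ and $r_0\in A'$, and let $\sigma_1$ be part of a geodesic from $A(-T)$ to $A(T)$ with $T$ large. It contains the pivots $x^kv$, $|k|\leq i$, in order. For $|k|<i$, its turn $\alpha$ at $x^kv$ satisfies $898<|\alpha|\leq P_v/2+144$. For $n\geq20841$ this gives $\|\alpha\|_v>898$.

Let $u$ be the last of the pivots $x^kv$, $|k|\leq i$, whose image lies on the fourth side. Let $u'$ be the first, from $u$ onwards, whose image lies on the second side. They exist because $\bar p$ is on the fourth side and $\bar q$ is on the second. Joining the opposite corners through $\bar u$ and $\bar u'$ gives
\[
 \dQ(\bar p,\bar s)+\dQ(\bar q,\bar r)\leq\dQ(\bar p,\bar r)+\dQ(\bar q,\bar s)+2\dQ(\bar u,\bar u').
\]
By \eqref{eq:cross}, $\dQ(\bar u,\bar u')>4M$. Hence $w=xu$ and $w'=x^{-1}u'$ are more than $2M$ apart, and their images lie on neither the second nor the fourth side.

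We show that $\bar w$ and $\bar w'$ are also images of pivots of $y$. Lift the quadrilateral and close it by Lemma~\ref{lem:close}(b). Let $\tilde w$ be the vertex over $\bar w$ on the first side. The angles at $\tilde w$ between the ends of the four sides add up to zero. By Lemma~\ref{lem:cone}, the first is at distance more than $898-60$ from $P_v\Z$, and the second and fourth are at most $198$ in absolute value. The third is therefore at distance more than $442$ from $P_v\Z$. So the third side passes through $\tilde w$, with a turn $\alpha'$ satisfying $\|\alpha'\|_v>382$. Bending preserves turns modulo $P_v$. Hence the original side $\sigma_3$ has a vertex over $\bar w$ at which the angle between $r$ and $s$ exceeds $382-60=322$ in absolute value. This vertex is a pivot of $y$. The same argument applies to $w'$.

By \eqref{eq:shift}, after inverting $x$ or $y$ if necessary, $\bar x$ and $\bar y$ shift the same sequence $\Sigma(\bar w,\bar w')=(u_0,\ldots,u_e)$, by $a\geq1$ and $b\geq1$ places. Since $\dQ(u_0,u_e)>\ell_x+\ell_y$, we have $a+b\leq e$. As in the theorem of Fine and Wilf~\cite{finewilf}, Euclid's algorithm shows that any two such shifts generate a cyclic group. Indeed, if $a=b$, then $\bar x$ and $\bar y$ agree on $u_0$ and $u_1$, so they are equal by \eqref{eq:free}. If, say, $a>b$, then $\bar y^{-1}\bar x$ and $\bar y$ shift $(u_0,\ldots,u_{e-b})$ by $a-b$ and $b$ places. As $(a-b)+b\leq e-b$, induction on $a+b$ applies.

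\medskip
\noindent\textbf{26381. Overlaps without large angles.} Now suppose that $|I_v(A)|\leq962$ and $|I_v(A')|\leq962$ for all $v\in V$. Take $p_0\in A$ and $r_0\in A'$, and lift the quadrilateral starting with $\sigma_1$. For $n\geq26381$ we have
\[
 P_v-318>2\cdot962+2\cdot198.
\]
Hence, as long as the first and third sides have not been bent, the line supplied by Lemma~\ref{lem:close}(b) lies on the second or the fourth side. We can thus close the quadrilateral by bending only these two sides, and the third side is merely translated by an element of $N$. Replace $y$ and $A'$ by the corresponding conjugate and translate. We then have $p,q\in A$ and $r,s\in A'$, with $\dY(p,r)=\dQ(\bar p,\bar r)$ and $\dY(q,s)=\dQ(\bar q,\bar s)$. Since $\dY\geq\dQ$ on the diagonals, \eqref{eq:cross} also holds for the cross-ratio $[p,q;r,s]$ computed with $\dY$.

Suppose that $\langle x,y\rangle$ is not cyclic. By symmetry, assume $|x|\geq|y|$. Put $z=A(\pi_A(r))$ and $z'=A(\pi_A(s))$. By IH 3 for $G$, $d(z,z')\leq4|x|+14$. So $z'$ is within $14$ of a point of $A$ between $z$ and $x^{\pm4}z$. Lemma~\ref{lem:cone}(c) and \eqref{eq:linear} give
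\[
 \dY(z,z')\leq(4M+92)+92+14=4M+198.
\]
By \eqref{eq:foot}, $d(p,z)+d(z,r)\leq d(p,r)+2$, so $z$ is within $3$ of a segment $[p,r]$. By Lemma~\ref{lem:cone}(c) again, $\dY(p,z)+\dY(z,r)\leq\dY(p,r)+98$. Likewise $\dY(q,z')+\dY(z',s)\leq\dY(q,s)+98$. Joining the opposite corners through $z$ and $z'$, we obtain
\[
 [p,q;r,s]\leq\dY(z,z')+98\leq4M+296,
\]
contrary to \eqref{eq:cross}. Therefore $\langle x,y\rangle$ is cyclic, and so is its image $\langle\bar x,\bar y\rangle$. This proves IH 3 for $\bar G$.

\textit{Passage to the limit.} We start with $G_0=F_m$ acting on its Cayley tree, where IH 1 and IH 2 are clear. If axes of $x$ and $y$ share a segment longer than $|x|+|y|$, then the commutator of $x$ with $y$ or $y^{-1}$ fixes a point. It is therefore trivial, and $\langle x,y\rangle$ is cyclic. Thus IH 3 holds as well.

Put $G_{r+1}=\bar G_r$, and write $G_r=F_m/N_r$. The subgroups $N_r$ increase and are generated by $n$th powers. Each $G_r$ therefore maps onto $(\Z/n\Z)^m$ and is not cyclic, so the induction continues and every $G_r$ is infinite. Let $g\in F_m$. By \eqref{eq:shrink}, the translation length of its image at rank $r$ is eventually less than $1/10$. By IH 2, $g^n\in N_r$ for such $r$. Hence
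\[
 \bigcup_rN_r=\ncl{w^n:w\in F_m}.
\]
If $B(m,n)$ were finite, this subgroup would have finite index in $F_m$ and so would be finitely generated. It would then equal some $N_r$, making $G_r$ finite. This contradiction proves the theorem.

\section*{Acknowledgments}
The geometric ingredients of this note are adapted from the works cited. We have not seen elsewhere the use of a breadth-first order in Lemma~\ref{lem:peak}, or the proof of IH 3 by shifts of the sequences $\Sigma$. The argument has not been formalized.

\end{document}
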